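\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Gam}{\operatorname{Gamma}}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Stable polynomials and flows of generalized gamma convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Yin recently gave a proof of Bondesson's conjecture that $X^q$, $q\ge1$, is a generalized gamma convolution (GGC) whenever $X$ is.
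We prove the same for $P_1(X)^{q_1}\cdots P_m(X)^{q_m}$, where $X$ is a GGC vector with possibly dependent coordinates, the $P_k$ are stable polynomials with nonnegative coefficients, and $q_k\ge1$.
In one variable we determine all flows that preserve the GGC class, the powers being one of them.
We also settle which polynomials of degree at most three with nonnegative coefficients preserve the class, and we show that Thorin's class on the real line is closed under multiplication by an independent GGC variable.
The power theorem is not used, and it receives a short new proof.
\end{abstract}

\section{Introduction}

This paper asks which functions, besides powers, send generalized gamma convolutions to generalized gamma convolutions.
We allow several variables, as in \cite{Bondesson2009}.

\begin{definition}[GGC variables and vectors]
A random vector in $[0,\infty)^n$ is a \emph{GGC vector} if its law is a weak limit of laws of vectors $AG$, where $A$ is a matrix with nonnegative entries and $G$ has finitely many independent gamma coordinates.
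For $n=1$ we say that the variable is GGC.
\end{definition}

Independent GGC variables form a GGC vector, and so do nonnegative linear combinations of them.

Bondesson \cite{Bondesson2015} showed that products of independent GGC variables and exponentials of GGC variables are GGC.
He conjectured the same for $X^q$ with $q\ge1$.
A proof was announced by Sj\"odin \cite{Sjodin}, who also suggested that some wider class of convex functions should work \cite[Remark~3]{Sjodin}.
Wang and Yin \cite{WangYin} gave a proof, which they present as a candidate, by constructing an evolution of the Thorin measure in $q$.
We rely on neither argument.

A real polynomial in $n$ variables is \emph{stable} if it has no zero in $\HH^n$, where $\HH$ is the open upper half-plane.
Let $\PP_n$ consist of the stable polynomials with nonnegative coefficients and the zero polynomial.
Let $\QQ_n$ consist of the finite products $\prod_kQ_k^{\alpha_k}$ with $Q_k\in\PP_n$ and real $\alpha_k>0$.
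Write $\partial_\xi=\sum_j\xi_j\partial_j$.

\begin{theorem}[Power closure in several variables]\label{thm:main}
Let $X$ be a GGC vector in $[0,\infty)^n$, let $P_1,\dots,P_m\in\PP_n$, and let $q_1,\dots,q_m\ge1$ be real.
Then
\[
 P_1(X)^{q_1}\cdots P_m(X)^{q_m}\quad\text{is GGC.}
\]
More generally, let $f:[0,\infty)^n\to[0,\infty)$ be continuous, and $C^1$ on $(0,\infty)^n$.
Then $f(X)$ is GGC in each of the following cases:
\begin{itemize}
\item[(a)] the coordinates of $X$ are independent and $\partial_jf\in\QQ_n$ for every $j$;
\item[(b)] $\partial_\xi f\in\QQ_n$ for every $\xi\in(0,\infty)^n$.
\end{itemize}
\end{theorem}

The theorem of \cite{WangYin} is the case $n=m=1$, $P_1(x)=x$.
The choice $P_1=x_1x_2$ extends Bondesson's product theorem from independent pairs to all GGC vectors.
The class $\PP_n$ also contains the elementary symmetric polynomials and $\det(A_0+\sum_jx_jA_j)$ for positive semidefinite matrices $A_j$; see \cite{BBL}.

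In one variable we obtain exact conditions.
Call a $C^1$ map $f:(0,\infty)\to(0,\infty)$ a \emph{preserver} if $f(X)$ is GGC for every strictly positive GGC variable $X$.
Stieltjes functions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Multipliers and flows]\label{thm:one}
\leavevmode
\begin{itemize}
\item[(a)] Let $g$ be an increasing differentiable bijection of $(0,\infty)$ such that $g'(y)$ and $yg'(y)/g(y)$ are Stieltjes functions. Then $g^{-1}$ is a preserver.
\item[(b)] Let $\varphi\in C^1(0,\infty)$. The map $x\mapsto xe^{t\varphi(x)}$ is a preserver for every $t>0$ if and only if $\varphi'$ is a Stieltjes function.
\item[(c)] Let $v\in C^1(0,\infty)$, and suppose that $\dot x=v(x)$ defines a flow $\Phi_t:(0,\infty)\to(0,\infty)$ for all $t\ge0$. Every $\Phi_t$ is a preserver if and only if
\begin{equation}\label{eq:cone}
 v(x)=a+x\varphi(x),\qquad a\ge0,\quad \varphi'\text{ a Stieltjes function}.
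\end{equation}
\end{itemize}
\end{theorem}

Powers correspond to $\varphi=\log$.
Part (b) also covers $X(1+X)^t$, $Xe^{tX}$, and $aX+bX^\alpha$ for $a,b>0$ and $1\le\alpha\le2$.
For gamma distributed $X$, Privault and Yang \cite{PrivaultYang} proved that the last variable is infinitely divisible, and GGC when $\alpha=2$.

In low degree, the hypothesis of Theorem~\ref{thm:main}(b) is also necessary.

\begin{theorem}[Degree at most three]\label{thm:cubic}
Let $P$ be a polynomial in $n$ variables with nonnegative coefficients and degree at most three.
Then $P(X)$ is GGC for every GGC vector $X$ if and only if $\partial_\xi P\in\PP_n$ for every $\xi\in(0,\infty)^n$.
This always holds if $\deg P\le2$.
\end{theorem}

The method extends to Thorin's class $\mathcal T(\R)$, the weak closure of the laws of differences of independent GGC variables.
Its behavior under multiplication was raised as a problem in \cite[Section~9]{Bondesson2015}.
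Kloster \cite{Kloster} recently proved closure under independent factors with hyperbolically completely monotone densities, which form a proper subclass of the GGC laws.

\begin{theorem}[The real line]\label{thm:real}
If the law of $W$ is in $\mathcal T(\R)$ and $Y$ is an independent GGC variable, then the law of $WY$ is in $\mathcal T(\R)$.
\end{theorem}

The proofs start from the fact that a variable is GGC exactly when its mean under exponential tilting is a Stieltjes function of the tilt parameter $s$.
All tilts of a gamma convolution are values of a single random Stieltjes function, a representation used throughout \cite{WangYin}.
We construct a substitute for it for nonlinear functions of gamma variables.

The first step is to sample the tilted law by a Markov chain whose random inputs do not depend on $s$.
Its moves are of the kind used in slice sampling \cite{Neal} and rejection-free Monte Carlo \cite{PetersdeWith}.
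The second step is to fix the random inputs and make $s$ complex.
The chain then remains in a region described by arguments of complex numbers, so that suitable functions of its state are Stieltjes functions of $s$.
This resembles the half-plane iteration used for free subordination in \cite{BB}.
The ergodic theorem passes the Stieltjes property to the tilted mean.

Section~\ref{sec:prelim} contains the analytic background.
The chain is introduced in Section~\ref{sec:chain} and continued to complex $s$ in Section~\ref{sec:complex}.
Section~\ref{sec:necessary} derives necessary conditions.
Theorems~\ref{thm:main}--\ref{thm:cubic} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:real} in Section~\ref{sec:real}.
Appendix~\ref{sec:second} disproves a stronger form of the power conjecture proposed by Bondesson.

\paragraph{Notation.}
$\Gam(\beta,c)$ has shape $\beta$ and rate $c$, and $e_j$ is the $j$th coordinate vector.
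We put $D=\HH\cup(0,\infty)$ and $D^*=\{\bar z:z\in D\}$.
We often use that numbers $w_i$ in a sector with vertex $0$ and opening $\theta<\pi$ satisfy
\begin{equation}\label{eq:sector}
 \Big|\sum_i w_i\Big|\ge\cos(\theta/2)\sum_i|w_i|.
\end{equation}

\paragraph{Scope of the results.}
We do not describe all individual preservers.
In particular, we do not know whether the hypothesis on $g'$ in Theorem~\ref{thm:one}(a) can be dropped.
We also do not classify polynomials of degree four or more.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stieltjes functions and tilted means}

\begin{definition}[Stieltjes and Pick functions]
A \emph{Stieltjes function} is a finite function on $(0,\infty)$ of the form
$S(x)=d+\int_{[0,\infty)}(b+x)^{-1}\nu(\dd b)$, with $d\ge0$ and $\nu$ a positive measure.
By a \emph{Pick function} we mean a real function on $(0,\infty)$ that extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with nonnegative imaginary part on $\HH$.
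\end{definition}

Pick functions have the Nevanlinna representation
\begin{equation}\label{eq:nev}
 \rho(z)=c+dz+\int_{[0,\infty)}\Big(\frac1{b+1}-\frac1{b+z}\Big)\nu(\dd b),
 \qquad c\in\R,\quad d\ge0,\quad \nu\ge0.
\end{equation}
By its definition and \eqref{eq:sector}, a nonzero Stieltjes function satisfies
\begin{equation}\label{eq:argS}
 -\arg z\le\arg S(z)\le0,\qquad |S(z)|\ge\cos(\tfrac12\arg z)\,S(|z|),\qquad z\in D.
\end{equation}

\begin{lemma}[Standard facts]\label{lem:facts}
\leavevmode
\begin{itemize}
\item[(a)] A function $S\ge0$ on $(0,\infty)$ is Stieltjes if and only if $-S$ is Pick, and if and only if $xS(x)$ is Pick. The Stieltjes functions form a convex cone closed under finite pointwise limits.
\item[(b)] A sequence of Pick functions that is bounded at $1$ and at $2$ has a subsequence converging locally uniformly to a Pick function.
\item[(c)] A real-analytic function on $\R$ that is completely monotone on some half-line $(a,\infty)$ is nonincreasing on $\R$.
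\end{itemize}
\end{lemma}

\begin{proof}
For (a), see \cite[Theorems~2.2 and~6.2, Corollary~7.4]{SSV}.
By \eqref{eq:nev}, $|\rho(z)-\rho(1)|\le C_K(\rho(2)-\rho(1))$ on each compact subset $K$ of the slit plane, so Montel's theorem gives (b).
In (c), the function is the Laplace transform of a positive measure on $[0,\infty)$ for $x>a$.
A finite abscissa of convergence would be a singular point \cite[Chapter~II, Theorem~5b]{Widder}, so the representation holds on all of $\R$.
\end{proof}

For a random variable $Z\ge0$ and $s>0$, put $M_Z(s)=\E[Ze^{-sZ}]/\E e^{-sZ}$.

\begin{lemma}[Tilted means]\label{lem:ggc}
A variable $Z\ge0$ is GGC if and only if $M_Z$ is a Stieltjes function.
The GGC class is closed under weak limits, and its nondegenerate members have no atoms.
\end{lemma}

\begin{proof}
By \cite[Section~3.1]{Bondesson1992}, the class is weakly closed, and $Z$ belongs to it exactly when
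\[
 -\log\E e^{-sZ}=ds+\int_{(0,\infty)}\log(1+s/b)\,U(\dd b)
\]
for some $d\ge0$ and some positive measure $U$, the Thorin measure.
The derivative of the left side is $M_Z$, which proves one implication.
Conversely, $M_Z$ is integrable at zero.
If it is Stieltjes, its measure therefore has no atom at zero, and integration gives the displayed form.
A nondegenerate GGC law has infinite L\'evy measure, hence no atoms \cite[Theorem~27.4]{Sato}.
\end{proof}

\subsection{Stable polynomials}

We use one result on stability \cite[Theorem~4.5]{BBL}: if $Q$ is stable of degree $d$ with nonnegative coefficients, then its homogenization $\widetilde Q(z_0,z)=z_0^dQ(z/z_0)$ is stable.

\begin{lemma}[Arguments of stable products]\label{lem:stable}
Let $h\in\QQ_n$ be nonzero.
Then $\log h$ extends holomorphically from $(0,\infty)^n$ to a neighborhood of $D^n$.
With $\arg h=\Im\log h$, we have, for $z\in D^n$ and $0<u\le1$,
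\begin{equation}\label{eq:stable}
 \Im\partial_j\log h(z)\le0,\qquad 0\le\arg h(uz)\le\arg h(z).
\end{equation}
\end{lemma}

\begin{proof}
The assertions are preserved by positive linear combinations of logarithms, so let $h=Q\in\PP_n$.
Given $z\in D^n$, choose $\zeta\in\HH$ with argument larger than every $\arg z_j$.
Then $z=x+\zeta\xi$ with $x\in(0,\infty)^n$ and $\xi\in[0,\infty)^n$.
The polynomial $w\mapsto Q(x+w\xi)$ has nonnegative coefficients and is positive at zero.
It has no zero in $\HH$, by stability if all $\xi_j>0$ and by Hurwitz's theorem in general.
Hence it equals $Q(x)\prod_k(1+c_kw)$ with $c_k>0$, and $Q(z)\ne0$.
Since $D^n$ is convex, $\log Q$ extends as claimed.
Following the segment from $x$ to $z$ gives $\arg Q(z)=\sum_k\arg(1+c_k\zeta)\ge0$.

For $z\in\HH^n$, the zeros of $Q$ as a polynomial in $z_j$ lie in the closed lower half-plane.
Thus $\Im\partial_j\log Q\le0$ on $\HH^n$, and by continuity on $D^n$.
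Apply this to $\widetilde Q$ at $(1,z)\in D^{n+1}$.
Euler's identity gives
\[
 \Im\sum_jz_j\partial_j\log Q(z)=-\Im\partial_0\log\widetilde Q(1,z)\ge0,
\]
so $u\mapsto\arg Q(uz)$ is nondecreasing.
\end{proof}

\section{A Markov chain for the tilted laws}\label{sec:chain}

Throughout this section, $f:(0,\infty)^n\to[0,\infty)$ is $C^1$ with all $\partial_jf\ge0$.
The vector $G$ has independent coordinates $G_j\sim\Gam(\beta_j,1)$, and $B=\sum_j\beta_j$.
For $s>0$, let $\pi_s$ be the probability on $(0,\infty)^n$ with density
\[
 p_s(x)=C_s\prod_jx_j^{\beta_j-1}e^{-V_s(x)},\qquad V_s(x)=\sum_jx_j+sf(x).
\]
Then $M_{f(G)}(s)=\pi_s(f):=\int f\dd\pi_s$.

For $r\ge0$, let $J^s_{j,r}(x)$ be the unique point $x+te_j$, $t\ge0$, at which $V_s$ equals $V_s(x)+r$.
As a function of $r$ it solves
\begin{equation}\label{eq:jump}
 \dot z=\frac{e_j}{1+s\,\partial_jf(z)},\qquad z(0)=x.
\end{equation}
Take variables $j_k,r_k,u_k$, $k\ge0$, independent of each other and of $G$.
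Here $\mathbb P(j_k=j)=\beta_j/B$, the variable $r_k$ is standard exponential, and $u_k$ has density $Bu^{B-1}$ on $(0,1)$.
Using the same variables for every $s$, define
\begin{equation}\label{eq:chain}
 x_0^s=G,\qquad x_{k+1}^s=u_k\,J^s_{j_k,r_k}(x_k^s).
\end{equation}

\begin{lemma}[Invariance and ergodicity]\label{lem:chain}
Fix $s>0$.
\begin{itemize}
\item[(a)] If $x$ has law $\pi_s$ and $r$ is an independent standard exponential variable, then $J^s_{j,r}(x)$ has density $\beta_j^{-1}z_j\,\partial_jV_s(z)\,p_s(z)$.
\item[(b)] For $F\in L^1(\pi_s)$, we have $N^{-1}\sum_{k<N}F(x_k^s)\to\pi_s(F)$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
Given $x$, the new coordinate $z_j$ has density $\partial_jV_s(z)e^{V_s(x)-V_s(z)}$ on $(x_j,\infty)$.
Multiplying by $p_s(x)$ cancels $e^{V_s(x)}$.
Since $\int_0^{z_j}x_j^{\beta_j-1}\dd x_j=z_j^{\beta_j}/\beta_j$, we obtain (a).

Write $\mathcal E=\sum_jz_j\partial_j$.
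Averaging (a) over $j$ gives the density $B^{-1}(\mathcal EV_s)p_s$.
After multiplication of the point by $u_k$, the density at $x$ is
\[
 \int_0^1u^{B-1-n}(\mathcal EV_s)(x/u)\,p_s(x/u)\dd u
 =C_s\prod_jx_j^{\beta_j-1}\int_0^1\frac{\dd}{\dd u}e^{-V_s(x/u)}\dd u=p_s(x).
\]
Thus $\pi_s$ is invariant.

To prove that the stationary chain is ergodic, it suffices to show that a Borel set $A$ with $\mathbf1_A(x_0)=\mathbf1_A(x_1)$ almost surely is null or conull.
Put $\psi(z)=\E\mathbf1_A(u_0z)$.
The jump length has a positive density, so for each $j$ we have $\mathbf1_A(x)=\psi(x+te_j)$ for almost every $x$ and $t>0$.
By Fubini's theorem, $\mathbf1_A$ is almost everywhere constant on almost every line parallel to $e_j$.
As this holds for every $j$, it is almost everywhere constant.
Birkhoff's theorem gives (b) for the stationary chain.
It also holds for \eqref{eq:chain}, because the law of $G$ is absolutely continuous with respect to $\pi_s$.
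\end{proof}

\begin{lemma}[A pathwise criterion]\label{lem:criterion}
Suppose that $F_s\in L^1(\pi_s)$ and $\pi_s(F_s)=\pi_s(f)$ for every $s>0$.
If $s\mapsto F_s(x_k^s)$ is a Stieltjes function for every $k$ and every realization of \eqref{eq:chain}, then $f(G)$ is GGC.
\end{lemma}

\begin{proof}
Choose a realization for which $N^{-1}\sum_{k<N}F_s(x_k^s)\to M_{f(G)}(s)$ at every rational $s>0$.
These averages are nonincreasing in $s$ and $M_{f(G)}$ is continuous, so they converge at every $s>0$.
Now apply Lemmas~\ref{lem:facts}(a) and~\ref{lem:ggc}.
\end{proof}

\section{Continuation in the tilt parameter}\label{sec:complex}

In this section $s=|s|e^{-i\theta}$ is nonzero, with $0<\theta<\pi$.
We find complex regions that neither move of the chain can leave.

\subsection{Several variables}

Assume that each $h_j=\partial_jf$ is a nonzero member of $\QQ_n$, and put
\[
 R_\theta=\{z\in D^n:\ \arg h_l(z)<\theta\text{ for }l=1,\dots,n\}.
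\]

\begin{lemma}[An invariant region]\label{lem:region}
The set $R_\theta$ contains $(0,\infty)^n$ and is preserved by $z\mapsto uz$ for $0<u\le1$.
A solution of \eqref{eq:jump} that starts in $R_\theta$ exists and stays in $R_\theta$ for all $r\ge0$.
\end{lemma}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:stable}.
Put $\sigma=sh_j(z)$ and $a_l=\theta-\arg h_l(z)$.
Then $sh_l=|sh_l|e^{-ia_l}$, and $0<a_l\le\theta$ on $R_\theta$.
Since $\dot z_j=1/(1+\sigma)$, on $R_\theta$ we have
\begin{equation}\label{eq:speed}
 0<\arg\dot z_j\le\theta,\qquad|\dot z_j|\le1/\cos(\theta/2).
\end{equation}
In particular $\Im z_j$ increases.
The conditions $a_l>0$ are open, so a solution through a point of $R_\theta$ remains there for a short time.

Suppose that it remains there on $[0,r_*)$, with $r_*<\infty$.
By \eqref{eq:speed}, $z(r)$ converges as $r\uparrow r_*$.
The increment of $z_j$ lies in the closed sector $0\le\arg w\le\theta$, so the limit is in $D^n$.
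It remains to show that no $a_l$ tends to zero.

The identity $\partial_jh_l=\partial_lh_j$ holds on $D^n$ by analytic continuation.
It gives
\[
 \bar\sigma\,\partial_j\log h_l=\frac{|\sigma|^2}{|sh_l|}\,e^{ia_l}\,\partial_l\log h_j.
\]
Since $\dot a_l=-\Im[\partial_j\log h_l/(1+\sigma)]$, we obtain
\[
 |1+\sigma|^2\dot a_l
 =-\Im\partial_j\log h_l-\frac{|\sigma|^2}{|sh_l|}\Im\big(e^{ia_l}\partial_l\log h_j\big)
 \ge-\frac{|\sigma|^2\,|\partial_l\log h_j|}{|sh_l|}\,a_l.
\]
Here we used the first inequality of \eqref{eq:stable} twice, together with $|e^{ia_l}-1|\le a_l$.
The trajectory lies in a compact subset of $D^n$, and $|1+\sigma|\ge\cos(\theta/2)$.
Hence $\dot a_l\ge-Ca_l$ for a constant $C$, and $a_l(r_*)\ge e^{-Cr_*}a_l(0)>0$.
Thus $z(r_*)\in R_\theta$, and the solution continues in $R_\theta$ beyond $r_*$.
\end{proof}

\subsection{One variable}

Let $g$ be as in Theorem~\ref{thm:one}(a), and take $f(x)=g^{-1}(\sum_jc_jx_j)$ with $c_j>0$.
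For real tilt parameters, the moves of the chain act on $y=f(x)$ alone.
The map $J^s_{j,r}$ increases $g(y)/c_j+sy$ by $r$, and the contraction multiplies $g(y)$ by $u$.
They are therefore the flows, for times $r$ and $-\log u$ respectively, of
\begin{equation}\label{eq:two}
 \dot y=\frac1{g'(y)/c_j+s}\qquad\text{and}\qquad
 \dot y=-y\,\ell(y),\quad\text{where }\ell(y)=\frac{g(y)}{yg'(y)}.
\end{equation}
Both equations make sense for complex $y$, since $g'$ and $1/\ell$ are Stieltjes functions.

\begin{lemma}[An invariant sector]\label{lem:sector}
Solutions of either equation in \eqref{eq:two} that start in $\Sigma_\theta=\{y\ne0:0\le\arg y<\theta\}$ exist and stay in $\Sigma_\theta$ for all positive times.
\end{lemma}

\begin{proof}
For the first equation, \eqref{eq:sector} and \eqref{eq:argS} give $0<\arg\dot y\le\theta$ and $|\dot y|\le1/(|s|\cos(\theta/2))$ on $\Sigma_\theta$.
So the solution moves with bounded speed in the translate by $y(0)$ of the closed sector $0\le\arg w\le\theta$.
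This translate is a closed subset of $\Sigma_\theta$.

Real solutions of the second equation are $g^{-1}(e^{-\tau}g(y(0)))$, and they exist for all $\tau$.
By uniqueness, a nonreal solution never meets the positive axis.
We have $\frac{\dd}{\dd\tau}\log y=-\ell(y)$, and $0\le\arg\ell(y)\le\arg y$ by \eqref{eq:argS}.
Thus $\arg y$ is nonincreasing.
Also $-\Re\ell\le|\cot\theta|\Im\ell$, so $\log|y|+|\cot\theta|\arg y$ is nonincreasing and $|y|$ is bounded.
By \eqref{eq:argS}, $\ell$ is bounded on bounded subsets of $\Sigma_\theta$.
Hence $y$ cannot approach zero in finite time.
\end{proof}

\section{Necessary conditions}\label{sec:necessary}

We test a preserver on gamma variables of very small and of very large shape.

\begin{lemma}[Small shape]\label{lem:small}
A nonconstant preserver $f$ is convex, with $f'>0$.
For $a>0$, let $g_a$ be the inverse of $\Delta(u)=f(a+u)-f(a)$, $u>0$.
Then $yg_a'(y)/g_a(y)$ is completely monotone on $(0,\infty)$.
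\end{lemma}

\begin{proof}
Fix $a,c>0$, and let $Z_\beta=f(a+G)$ with $G\sim\Gam(\beta,c)$.
Note that $\Delta\ge-f(a)$ and $\Delta(u)=O(u)$ at zero.
As $\beta\downarrow0$, we therefore have $\E e^{-s\Delta(G)}\to1$ and
\[
 \beta^{-1}\E[\Delta(G)^ie^{-s\Delta(G)}]\longrightarrow\int_0^\infty\Delta(u)^ie^{-s\Delta(u)}e^{-cu}\frac{\dd u}u,\qquad i=1,2.
\]
Since $-M_{Z_\beta}'$ is the tilted variance, $-\beta^{-1}M'_{Z_\beta}(s)\to\int e^{-sy}\mu(\dd y)$ for all $s>0$.
Here $\mu$ is the image of $\Delta(u)^2e^{-cu}\dd u/u$ under $\Delta$.

On the other hand, $-\beta^{-1}M_{Z_\beta}'$ is the Laplace transform of $yk_\beta(y)\dd y$ on $(0,\infty)$, where $k_\beta(y)=\beta^{-1}\int e^{-by}U_\beta(\dd b)$ and $U_\beta$ is the Thorin measure of $Z_\beta$.
By the continuity and uniqueness theorems for Laplace transforms, $\mu$ is carried by $[0,\infty)$ and is the vague limit of these measures.
The decreasing functions $k_\beta$ are then locally uniformly bounded on $(0,\infty)$.
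Passing to a subsequence, we find $\mu(\dd y)=yk(y)\dd y$ on $(0,\infty)$, with $k$ completely monotone.

The support of $\mu$ shows that $\Delta\ge0$, so $f$ is nondecreasing.
It is strictly increasing, since otherwise $f(G)$ would be a nondegenerate GGC variable with an atom.
Thus $k$ is nonzero, hence everywhere positive, and $\Delta$ is unbounded.
The identity
\[
 \int_y^\infty k(z)\frac{\dd z}z=\int_{g_a(y)}^\infty e^{-cu}\frac{\dd u}u
\]
shows that $g_a$ is smooth and that $k=e^{-cg_a}yg_a'/g_a$.
As $a$ is arbitrary, $f'>0$ everywhere.
Letting $c\downarrow0$ proves that $yg_a'/g_a$ is completely monotone.

At $y=\Delta(u)$ this function equals $\Delta(u)/(u\Delta'(u))$, which tends to $1$ as $u\downarrow0$.
It is therefore at most $1$, so $\Delta(u)/u$ is nondecreasing.
This holds for every $a$, so $f$ is convex.
\end{proof}

\begin{lemma}[Large shape]\label{lem:large}
For a nonconstant preserver $f$, the derivative of $\Psi_f(s)=\min_{x>0}\{sf(x)-\log x\}$ is a Stieltjes function.
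\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, the function being minimized is strictly convex and tends to infinity at both ends.
It has a unique minimizer $x(s)$, which is continuous in $s$, and $\Psi_f'(s)=f(x(s))$.
For $G\sim\Gam(N,1)$, the Stieltjes function $M_{f(G)}(Ns)$ is the mean of $f$ under the density proportional to $e^{-N(sf(x)-\log x)}e^{-x}/x$.
By Laplace's method it tends to $f(x(s))$ as $N\to\infty$.
\end{proof}

\begin{lemma}[Tangent directions]\label{lem:tangent}
Let $f_k$ be preservers, let $t_k\downarrow0$, and suppose that $v_k(x)=(f_k(x)-x)/t_k$ converges locally uniformly on $(0,\infty)$ to $v$.
Then $v$ has the form \eqref{eq:cone}.
\end{lemma}

\begin{proof}
For large $k$, the function $f_k$ is nonconstant and hence convex.
Thus $v$ is convex, and the minimizers $x_k(s)$ of Lemma~\ref{lem:large} tend to $1/s$.
Put $\Theta_k(s)=(\Psi_{f_k}(s)-1-\log s)/t_k$.
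The function $sx-\log x$ has minimum $1+\log s$, attained at $1/s$.
Consequently
\[
 sv_k(x_k(s))\le\Theta_k(s)\le sv_k(1/s),
\]
and $\Theta_k(s)\to\Theta(s):=sv(1/s)$.

The functions $\rho_k(s)=s\Theta_k'(s)=(s\Psi_{f_k}'(s)-1)/t_k$ are Pick, by Lemmas~\ref{lem:large} and~\ref{lem:facts}(a).
In particular they are nondecreasing, so
\[
 \Theta_k(s)-\Theta_k(s/e)\le\rho_k(s)\le\Theta_k(es)-\Theta_k(s).
\]
By Lemma~\ref{lem:facts}(b), a subsequence converges to a Pick function $\rho$.
Integration shows that $\Theta$ is smooth and $s\Theta'=\rho$.
Therefore $\eta(x):=x(v(x)/x)'=-\rho(1/x)$ is Pick.

Let $a\ge0$ be the mass at zero in the representation \eqref{eq:nev} of $\eta$.
Then $\eta_0(x)=\eta(x)+a/x$ is Pick, and $x\eta_0(x)\to0$ as $x\downarrow0$.
Since $(x\eta_0)'=xv''\ge0$, we have $\eta_0\ge0$.
The function $\varphi(x)=(v(x)-a)/x$ satisfies $x\varphi'=\eta_0$, so $\varphi'$ is Stieltjes.
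\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (a).}
By weak closure and continuity of $f$, we may assume that each $X_j$ is a finite positive combination of independent unit-rate gamma variables.
Substituting these combinations into $f$ preserves the hypothesis.
So we may assume $X=G$, as in Section~\ref{sec:chain}.
After discarding the variables on which $f$ does not depend, each $h_j=\partial_jf$ is nonzero.
Define
\[
 F_s(x)=f(0)+\sum_j\beta_j\int_0^\infty\!\!\int_0^1
 \frac{h_j(uJ^s_{j,r}(x))}{1+sh_j(J^s_{j,r}(x))}\,e^{-r}\dd u\dd r .
\]
The fraction is at most $1/s$, because $h_j$ is nondecreasing in every variable.
Its denominator is $\partial_jV_s$, so Lemma~\ref{lem:chain}(a) gives
\[
 \pi_s(F_s)=f(0)+\int\sum_jz_j\int_0^1h_j(uz)\dd u\;\pi_s(\dd z)=\pi_s(f).
\]

Fix a realization of the chain.
Equation \eqref{eq:jump} has global solutions for $s>0$ with positive initial points, and for nonreal $s\in D^*$ with initial points in $R_\theta$, where $\theta=-\arg s$.
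Solutions depend holomorphically on $s$ and on the initial point.
By induction and Lemma~\ref{lem:region}, $x_k^s$ extends holomorphically to a neighborhood of $D^*$, with $x_k^s\in R_\theta$ for nonreal $s\in D^*$.
The same holds for $z=J^s_{j,r}(x_k^s)$.
For such $s$, \eqref{eq:stable} gives
\[
 0\le\arg h_j(uz)\le\arg h_j(z),\qquad
 0\le\arg\frac1{1+sh_j(z)}\le\theta-\arg h_j(z).
\]
Hence $h_j(uz)/(1+sh_j(z))$ has argument in $[0,\theta]$.
As a function of $s$, it is positive on $(0,\infty)$ and has nonnegative imaginary part in the lower half-plane.
By reflection and Lemma~\ref{lem:facts}(a), it is Stieltjes.
So is $F_s(x_k^s)$, which is a pointwise limit of positive combinations of such functions and a constant.
Lemma~\ref{lem:criterion} proves (a).

\emph{Part (b).}
By approximation we may assume $X=AG$, where all entries of $A$ are positive.
The $j$th partial derivative of $x\mapsto f(Ax)$ is $(\partial_{Ae_j}f)(Ax)$.
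Substitution of $Ax$ preserves stability and nonnegativity of coefficients, so (a) applies.

\emph{Products of powers.}
Let $f=\prod_kP_k^{q_k}$, where we may assume that no $P_k$ is zero.
Then
\[
 \partial_\xi f=Q\prod_kP_k^{q_k-1},\qquad Q=\Big(\prod_kP_k\Big)\sum_kq_k\frac{\partial_\xi P_k}{P_k}.
\]
The polynomial $Q$ has nonnegative coefficients.
By \eqref{eq:stable}, the sum has nonpositive imaginary part on $\HH^n$.
By the open mapping theorem, it vanishes there either nowhere or identically.
Thus $Q\in\PP_n$.
Since $q_k\ge1$, we have $\partial_\xi f\in\QQ_n$, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
\emph{Part (a).}
By weak closure, it suffices to show that $f(G)$ is GGC for $f(x)=g^{-1}(\sum_jc_jx_j)$.
Fix a realization of the chain.
By induction, Lemma~\ref{lem:sector} and holomorphic dependence in \eqref{eq:two}, the function $s\mapsto f(x_k^s)$ extends holomorphically to a neighborhood of $D^*$, and maps $D^*$ into $D$.
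It is therefore Stieltjes, and Lemma~\ref{lem:criterion} applies with $F_s=f$.

\emph{Sufficiency in (b).}
We may take $t=1$.
Since $\varphi$ is nondecreasing, $xe^{\varphi(x)}$ is an increasing bijection of $(0,\infty)$.
We check that its inverse $g$ satisfies (a).
Integrating the Stieltjes representation of $\varphi'$ shows that $\varphi$ is Pick.
On the strip $|\Im w|<\pi$ put $H(w)=w+\varphi(e^w)$.
Then $\Im H(w)$ has the sign of $\Im w$, and $|\Im H(w)|\ge|\Im w|$.
By \eqref{eq:sector} and \eqref{eq:argS},
\[
 |H'(w)|=|1+e^w\varphi'(e^w)|\ge\cos(\tfrac12\Im w).
\]
A solution of $\dot w=i/H'(w)$ with $w(0)\in\R$ satisfies $H(w(\tau))=H(w(0))+i\tau$.
Hence $|\Im w(\tau)|\le|\tau|$, and the solution exists for $|\tau|<\pi$.
As $H$ is a bijection of $\R$, these solutions define a continuous right inverse of $H$ on the whole strip.
It is holomorphic because $H'\ne0$.
Thus $g(y)=\exp H^{-1}(\log y)$ extends to the slit plane and maps $\HH$ into $\HH$.
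With $x=g(y)$,
\[
 \frac{yg'(y)}{g(y)}=\frac1{1+x\varphi'(x)},\qquad yg'(y)=\frac1{1/x+\varphi'(x)}.
\]
For $y\in\HH$, the first expression has nonpositive and the second nonnegative imaginary part.
By Lemma~\ref{lem:facts}(a), $yg'/g$ and $g'$ are Stieltjes.

\emph{Sufficiency in (c).}
The maps $f_h(x)=ah+xe^{h\varphi(x)}$ are preservers, and $f_h(x)=x+hv(x)+O(h^2)$ locally uniformly.
By the convergence of Euler's method, the $N$th iterate of $f_{t/N}$ tends pointwise to $\Phi_t$.
Weak closure shows that $\Phi_t$ is a preserver.

\emph{Necessity.}
For (c), apply Lemma~\ref{lem:tangent} to $\Phi_{1/k}$.
For (b), apply it to $xe^{\varphi(x)/k}$.
This gives $\varphi=a/x+\varphi_0$ with $a\ge0$ and $\varphi_0'$ Stieltjes.
For $x\le1$ we have $0\le\varphi_0'(x)\le\varphi_0'(1)/x$, so $\varphi_0(x)=O(|\log x|)$ as $x\downarrow0$.
If $a>0$, then $xe^{\varphi(x)}\to\infty$ as $x\downarrow0$, contrary to Lemma~\ref{lem:small}.
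Hence $a=0$.
\end{proof}

\begin{remark}
The power theorem needs only part (a), with $g(y)=y^{1/q}$.
The hypothesis on $yg'/g$ in (a) cannot be omitted.
For $g(y)=y+\log(1+y)$, the function $yg_a'/g_a$ of Lemma~\ref{lem:small} is nonconstant and tends to $1$ at both ends, so $g^{-1}$ is not a preserver.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Sufficiency is Theorem~\ref{thm:main}(b).
Affine polynomials with nonnegative coefficients belong to $\PP_n$, which settles $\deg P\le2$.

Suppose that $\deg P=3$ and that $P(X)$ is GGC for every GGC vector $X$.
Fix $\xi\in(0,\infty)^n$ and put $Q=\partial_\xi P$.
We claim that the quadratic $t\mapsto Q(x+t\xi)$ has real roots for every $x\in\R^n$.
After translating $x$ along $\xi$, we may assume $x\in(0,\infty)^n$.
Then $x+Y\xi$ is a GGC vector for each GGC variable $Y$, so the cubic $p(t)=P(x+t\xi)$ is a preserver.
If $p'$ had no real root, $\Delta(u)=p(1+u)-p(1)$ would be an analytic diffeomorphism of $\R$.
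The function
\[
 \frac{yg_1'(y)}{g_1(y)}=\frac{\Delta(u)}{u\Delta'(u)},\qquad y=\Delta(u),
\]
would then be real-analytic on $\R$, with value $1$ at zero and limit $1/3$ at $-\infty$.
This contradicts Lemmas~\ref{lem:small} and~\ref{lem:facts}(c), and proves the claim.

Regard the homogenization $\widetilde Q$ as a symmetric bilinear form on $\R^{n+1}$, and put $\omega=(0,\xi)$.
Then $\widetilde Q(\omega,\omega)>0$.
The claim says that
\begin{equation}\label{eq:rcs}
 \widetilde Q(w,\omega)^2\ge\widetilde Q(w,w)\,\widetilde Q(\omega,\omega)
\end{equation}
for $w=(1,x)$, and hence for all $w$ by scaling and continuity.
So $\widetilde Q$ is negative semidefinite on the $\widetilde Q$-orthogonal complement of $\omega$, and it has exactly one positive eigenvalue.
It follows that \eqref{eq:rcs} holds for every $\omega$ with $\widetilde Q(\omega,\omega)>0$.
This includes $\omega=(0,\xi')$ for every $\xi'\in(0,\infty)^n$.
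Thus $t\mapsto Q(x+t\xi')$ has only real roots, and $Q(x+i\xi')\ne0$.
So $Q$ is stable.
\end{proof}

\begin{remark}
For a nonzero cubic form $P$, the condition says that the Hessian of $P$ has exactly one positive eigenvalue at each point of $(0,\infty)^n$.
This means that $P$ is Lorentzian in the sense of \cite{BH}.
In degree four the Lorentzian property is not sufficient.
The form $(x_1+x_2)^4-x_2^4$ is Lorentzian, but its restriction to $x_1=1$ is a cubic with derivative $4+12t+12t^2$, which has no real root.
For the same reason, $X+X^3$ need not be GGC when $X$ is.
\end{remark}

\section{Multiplication on the real line}\label{sec:real}

Here we replace \eqref{eq:chain} by a Gibbs sampler, and sectors by half-planes.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By weak approximation, assume that $W=X_1-X_2$, where $X_1,X_2,Y$ are independent nonzero finite gamma convolutions.
If the $G_i$ are independent unit-rate gamma variables, tilting the law of $\sum_iG_i/b_i$ by $e^{-\sigma x}$ gives the law of $\sum_iG_i/(b_i+\sigma)$.
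Let $S_{1,k},S_{2,k},T_k$, $k\ge0$, be independent copies of these random functions of $\sigma$, for $X_1,X_2,Y$ respectively.
Let $B$ be the sum of the shapes in $Y$.

\emph{The chain.}
For $s_1,s_2>0$ put
\[
 L(s_1,s_2)=\E e^{-Y(s_1X_1+s_2X_2)},\qquad\Lambda=-(s_1\partial_1+s_2\partial_2)\log L.
\]
Starting from $y_0=1$, define
\[
 \sigma_k=s_1S_{1,k}(s_1y_k)+s_2S_{2,k}(s_2y_k),\qquad y_{k+1}=T_k(\sigma_k).
\]
The triples $(S_{1,k}(s_1y_k),S_{2,k}(s_2y_k),y_{k+1})$ form the two-block Gibbs sampler for the law of $(X_1,X_2,Y)$ tilted by $e^{-y(s_1x_1+s_2x_2)}$.
Its transition density is positive, so it is ergodic, and its initial law is absolutely continuous.
Hence, almost surely,
\begin{equation}\label{eq:gibbs}
 \frac1N\sum_{k<N}\sigma_ky_{k+1}\longrightarrow\Lambda(s_1,s_2).
\end{equation}
Fix a realization for which this holds at all rational $s_1,s_2>0$, and for which the sums $\sum_iG_i$ belonging to $T_0,T_1,\dots$ have Ces\`aro limit $B$.

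\emph{Continuation.}
For $s\in\HH$, the half-plane $H_s=\{z:\Im(z/s)<0\}$ contains $(0,\infty)$.
Let $s_1,s_2\in H_s$, and suppose that $sy_k\in\HH$, as is true for $k=0$.
Then $\sigma_k/s$ is a sum of terms $G_i/(b_is/s_j+sy_k)$, so $\Im(\sigma_k/s)<0$.
With the gamma variables and rates of $T_k$,
\[
 sy_{k+1}=\sum_i\frac{G_i}{b_i/s+\sigma_k/s}\in\HH,\qquad
 \frac{\sigma_ky_{k+1}}s=\sum_i\frac{G_i}{b_is/\sigma_k+s}.
\]
The first formula continues the induction.
The last sum has negative imaginary part and modulus at most $\sum_iG_i/\Im s$.
The averages in \eqref{eq:gibbs} are therefore holomorphic and locally uniformly bounded on the connected open set $\bigcup_{s\in\HH}H_s^2$.
By Vitali's theorem, $\Lambda$ extends holomorphically to this set, with
\[
 \Im(\Lambda/s)\le0,\qquad|\Lambda/s|\le B/\Im s\qquad\text{on }H_s^2.
\]

\emph{Passage to the boundary.}
For $\delta>0$, put $S_\delta(s)=s^{-1}\Lambda((1-i\delta)s,(-1-i\delta)s)$, $s\in\HH$.
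This function is holomorphic, with $\Im S_\delta\le0$ and $|S_\delta|\le B/\Im s$.
Along a sequence $\delta\downarrow0$ it converges locally uniformly to a function $S$ with the same properties.
By Nevanlinna's theorem, $S(s)=\int_\R(b+s)^{-1}U(\dd b)$ for a finite positive measure $U$.

The function $L$ is holomorphic on $H_i^2=\{\Re s_1>0,\ \Re s_2>0\}$, and $(s_1\partial_1+s_2\partial_2)L=-\Lambda L$ there by analytic continuation.
So $\chi_\delta(u)=L((\delta+i)u,(\delta-i)u)$ satisfies $\chi_\delta'(u)=-iS_\delta(iu)\chi_\delta(u)$ for $u>0$.
As $\delta\downarrow0$, it tends to $\chi(u)=\E e^{-iuWY}$.
Integrating and passing to the limit gives
\[
 \chi(u)=\chi(\varepsilon)\exp\Big\{-\int_\R\log\frac{b+iu}{b+i\varepsilon}\,U(\dd b)\Big\},\qquad0<\varepsilon<u.
\]
Since $\chi(\varepsilon)\to1$ as $\varepsilon\downarrow0$, we have $\chi(u)\ne0$.
Taking moduli and using monotone convergence, we find $U(\{0\})=0$ and $\int\log(1+u^2/b^2)\,U(\dd b)<\infty$.
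Dominated convergence now gives
\[
 \chi(u)=\exp\Big\{-\int_{\R\setminus\{0\}}\log(1+iu/b)\,U(\dd b)\Big\}.
\]
Thus $WY$ has the law of a difference of independent GGC variables.
Their Thorin measures are the restriction of $U$ to $(0,\infty)$ and the reflection of its restriction to $(-\infty,0)$.
\end{proof}

\appendix
\section{Bondesson's second conjecture}\label{sec:second}

Bondesson \cite[Conjecture~2]{Bondesson2015} proposed a statement that would imply power closure.
In the formulation of \cite[Remark~1]{Sjodin}, it asserts that for all $q\ge1$ and $u_i,\lambda_i>0$ the integral
\[
 \int_{(0,\infty)^n}\exp\Big\{-\Big(\sum_iu_iv_i^{1/q}\Big)^q-\Big(\sum_iu_iv_i^{-1/q}\Big)^q
 -\sum_i\lambda_i\Big(\frac t{v_i}+\frac{v_i}t\Big)\Big\}\prod_i\frac{\dd v_i}{v_i}
\]
is completely monotone in $w=t+1/t>2$.
We show that this is false for $n=2$.

Suppose that it holds, and take $\lambda_1\ne\lambda_2$ and $u_1=u_2=A^{1/q}/2$.
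As $q\to\infty$, the two $q$th powers tend to $A(v_1v_2)^{\pm1/2}$, and the integral converges by dominated convergence.
Substitute $v_1=\rho r$ and $v_2=\rho/r$, divide by $2\int_0^\infty e^{-A(\rho+1/\rho)}\dd\rho/\rho$, and let $A\to\infty$.
The variable $\rho$ concentrates at $1$, and the limit is
\[
 \int_0^\infty e^{-r(\lambda_1/t+\lambda_2t)-(\lambda_1t+\lambda_2/t)/r}\,\frac{\dd r}r
 =2K_0\Big(2\sqrt{(\lambda_1-\lambda_2)^2+\lambda_1\lambda_2w^2}\Big),
\]
where $K_0$ is the modified Bessel function.
Pointwise limits preserve complete monotonicity, so this function is completely monotone for $w>2$.
But it is even, nonconstant and real-analytic on $\R$, which contradicts Lemma~\ref{lem:facts}(c).

\end{document}
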